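\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\FS}{\textsc{Fast-Strategy}}
\newcommand{\EDS}{\textsc{Eternal-Dominating-Set}}
\newcommand{\EDN}{\textsc{Eternal-Dominating-Number}}
\newcommand{\edn}{\gamma^{\infty}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXP}{\textsf{EXP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

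\title{The exact complexity of fast attacks in eternal domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In eternal domination, guards stand on the vertices of a graph, and each attack on an empty vertex must be answered by moving a neighboring guard onto it. Bagan, Bousquet, Oijid and Pierron studied the problem of deciding whether the attacker can defeat a given set of guards within $t$ turns. They proved it \PSPACE-hard on $2$-unipolar graphs, a class of perfect graphs, and conjectured that it is \PSPACE-complete on bipartite graphs.

We show that the problem, with $t$ in binary, is \EXP-complete on $2$-unipolar graphs and on co-bipartite graphs. On both classes it is already \EXP-complete to decide whether the attacker wins at all. We also prove the conjecture, and its analogue for split graphs, with $t$ in unary or in binary.

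Finally, we show that deciding whether the eternal domination number of an undirected graph is at most $g$ is \EXP-complete, and that all these problems need time $n^{\Omega(g)}$ on $n$-vertex graphs with $g$ guards. This last bound uses no complexity assumption.
\end{abstract}

\section{Introduction}

Consider a graph $G$ with one \emph{guard} on each vertex of a set $D\subseteq V(G)$. In every turn of the \emph{eternal domination game}, Attacker names an unguarded vertex, and Defender must move a guard onto it from one of its neighbors. Attacker wins as soon as she is unable to do so. The set $D$ is an \emph{eternal dominating set} if Defender can play forever, and the least size of such a set is the \emph{eternal domination number} $\edn(G)$. These notions are due to Burger et al.~\cite{burger}; see~\cite{survey} for a survey. They lead to two decision problems.

\problem{\EDN}{A graph $G$ and an integer $g$.}{Is $\edn(G)\le g$?}

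\problem{\EDS}{A graph $G$ and a set $D\subseteq V(G)$.}{Can Defender play forever from $D$?}

The first problem is \coNP-hard~\cite{digraphs} and belongs to \EXP. It is polynomial on perfect graphs, because $\edn(G)$ lies between the independence number $\alpha(G)$ and the clique covering number $\theta(G)$~\cite{burger}. Virgile~\cite{virgile} proved that the second problem is \EXP-complete on general graphs, and that the analogue of the first for \emph{directed} graphs is \EXP-complete. Bagan, Bousquet, Oijid and Pierron~\cite{bbop} list as open the complexity of \EDN{} on undirected graphs, and that of \EDS{} on perfect graphs and on split graphs.

The main subject of~\cite{bbop} is the speed of Attacker. Let $t_G(D)$ be the least $t$ such that he can force one of the first $t$ attacks to remain unanswered, with $t_G(D)=+\infty$ when $D$ is eternal.

\problem{\FS}{A graph $G$, a set $D\subseteq V(G)$ and an integer $t\ge1$.}{Is $t_G(D)\le t$?}

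The main theorem of~\cite{bbop} states that \FS{} is \PSPACE-hard on $2$-unipolar graphs, which are perfect. The same paper proves \coNP-hardness on bipartite graphs and on split graphs, and conjectures \PSPACE-completeness in the bipartite case.

\paragraph{Our results and organization of the paper.}
We determine the complexity of all these problems. The integer $t$ is written in binary unless stated otherwise. The encoding matters, since \FS{} is in \PSPACE{} when $t$ is unary. We strengthen the main theorem of~\cite{bbop} under both encodings.

Section~\ref{sec:bip} shows that \FS{} is \PSPACE-complete on bipartite graphs and on split graphs, for either encoding (Theorem~\ref{thm:bip}). This proves the conjecture, and brings \PSPACE-hardness down from $2$-unipolar to $1$-unipolar graphs. We also observe that \EDS{} is polynomial on Meyniel graphs, which include split graphs.

Section~\ref{sec:perfect} contains our main result: \FS{} and \EDS{} are \EXP-complete on $2$-unipolar graphs and on co-bipartite graphs (Theorem~\ref{thm:perfect}). Thus no polynomial algorithm recognizes eternal dominating sets, even in graphs that are covered by two cliques and hence satisfy $\edn\le 2$.

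In Section~\ref{sec:general} we prove that \EDN{} is \EXP-complete on undirected graphs (Theorem~\ref{thm:number}). The reduction uses few guards. We deduce in Section~\ref{sec:param} that none of the three problems is \FPT{} in the number of guards, unconditionally (Theorem~\ref{thm:param}). For \FS, the lower bound in~\cite{bbop} was $\textsf{W}[1]$-hardness.

\paragraph{Related work.}
Our reductions start from two games of proof complexity. One characterizes resolution width~\cite{ad} and was proved \EXP-complete by Berkholz~\cite{berkholz}. The other characterizes resolution depth~\cite{urquhart} and was proved \PSPACE-complete by Chan~\cite{chan}. From~\cite{bbop} we borrow the complete bipartite checkers that fit only once in the time limit, and the use of a special guard to absorb attacks on a clique. The gadget of Section~\ref{sec:exchange} is a two-dimensional simplicial complex; such gadgets are familiar from hardness proofs for collapsing problems, see e.g.~\cite{eg}. The parity substitution of Section~\ref{sec:general} is a standard tool of proof complexity, see~\cite{nordstrom}. Recent results on subclasses of perfect graphs~\cite{calamoneri,rai} concern a different game, in which all guards may move in each turn.

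\section{Preliminaries}

Graphs are finite, simple and undirected. We write $[k]=\{1,\dots,k\}$, $N(S)$ for the set of vertices with a neighbor in $S$, and $N[v]$ for the closed neighborhood of $v$. A graph is \emph{unipolar} if deleting some clique leaves a disjoint union of cliques, and \emph{$k$-unipolar} if these remaining cliques can be taken of size at most $k$. The $1$-unipolar graphs are the \emph{split} graphs. A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. All these graphs are unipolar, hence perfect (see~\cite{bbop}).

Given a set $D$ of guards, a set $S$ is \emph{deficient} if it is independent, disjoint from $D$, and $|N(S)\cap D|<|S|$. The following facts are standard.

\begin{observation}\label{obs:basic}
Let $G$ have $n$ vertices and let $D$ be a set of $g$ guards.
\begin{enumerate}
\item[(i)] If $S$ is deficient, then $t_G(D)\le |S|$.
\item[(ii)] If $V(G)$ can be partitioned into cliques that each contain a guard, then $D$ is eternal.
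\item[(iii)] The value $t_G(D)$ is either $+\infty$ or at most $\binom ng$. It can be computed in time polynomial in $n$ and $\binom ng$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), Attacker attacks the vertices of $S$ one by one. Since $S$ is independent, each answer uses a new guard of $N(S)\cap D$. For (ii), Defender answers each attack inside its clique. For (iii), the family of $g$-sets $D'$ with $t_G(D')\le t$ grows with $t$, and the family for $t+1$ is computed from the family for $t$ by examining one turn. So the sequence is constant from $t=\binom ng$ on.
\end{proof}

By (iii), our three problems are in \EXP. A depth-first search of the game tree decides whether $t_G(D)\le t$ in space polynomial in $n$ and $t$.

\paragraph{Two games on formulas.}
A \emph{clause} is a nonempty set of literals, and a CNF formula $\varphi$ is a set of clauses. Its encoding length is $\|\varphi\|$. A set of literals \emph{falsifies} a clause $C$ if it contains the negation $\bar\ell$ of every $\ell\in C$. A \emph{partial assignment} is a set of literals containing no two opposite ones. We let $\varphi^+$ be $\varphi$ together with the clause $\{x,\bar x\}$ for each variable $x$.

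In the \emph{$d$-query game} on $\varphi$, Spoiler queries at most $d$ distinct variables, one after the other, and Duplicator answers each query $x$ with $x$ or $\bar x$. Spoiler wins if the answers falsify a clause of $\varphi$. He has a winning strategy exactly when $\varphi$ has a resolution refutation of depth at most $d$ (see~\cite{urquhart} or~\cite[Lemma~6]{berkholz}). Chan's theorem on resolution depth therefore reads as follows.

\begin{theorem}[Chan~\cite{chan}]\label{thm:chan}
Given a CNF formula $\varphi$ and an integer $d$, it is \PSPACE-complete to decide whether Spoiler wins the $d$-query game on $\varphi$.
\end{theorem}

The \emph{$k$-pebble game} on $\varphi$ limits the memory of Spoiler instead of his time. Each of $k$ pebbles is either empty or carries a literal, and all are empty at the start. In a move, Spoiler either \emph{erases} a pebble, or \emph{queries} a variable $x$ with an empty pebble, on which Duplicator then writes $x$ or $\bar x$. Spoiler wins if at some time the literals on the pebbles falsify a clause of $\varphi^+$, and Duplicator wins otherwise. Duplicator has a winning strategy if and only if there is a nonempty family $\cW$ of partial assignments of size at most $k$, called a \emph{winning family}, such that:
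\begin{enumerate}
\item[(W1)] no member of $\cW$ falsifies a clause of $\varphi$;
\item[(W2)] $\cW$ is closed under taking subsets;
\item[(W3)] if $\sigma\in\cW$, $|\sigma|<k$ and $x$ is a variable, then $\sigma\cup\{x\}\in\cW$ or $\sigma\cup\{\bar x\}\in\cW$.
\end{enumerate}
This is the Boolean existential $k$-pebble game of Atserias and Dalmau~\cite{ad}. It is called the width-$(k-1)$ game in~\cite{berkholz}.

\begin{theorem}[{Berkholz~\cite[Theorems~1 and~3, Section~2.3]{berkholz}}]\label{thm:berkholz}
Given a $3$-CNF formula $\varphi$ and an integer $k$, it is \EXP-complete to decide who wins the $k$-pebble game on $\varphi$. For each fixed $k\ge16$, no multi-tape Turing machine decides this in time $O(\|\varphi\|^{(k-4)/12})$.
\end{theorem}

Once $d$ or $k$ reaches the number of variables, Spoiler wins exactly when $\varphi$ is unsatisfiable. So when $d$ or $k$ is part of the input, we may assume that it is at most the number of variables.

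\section{Bipartite and split graphs}\label{sec:bip}

We begin with the conjecture of~\cite{bbop} and its counterpart for split graphs.

\begin{theorem}\label{thm:bip}
\FS{} is \PSPACE-complete on bipartite graphs and on split graphs, whether $t$ is written in unary or in binary.
\end{theorem}

The upper bound holds in a larger class. A graph is \emph{Meyniel} if each of its odd cycles of length at least five has at least two chords. Bipartite graphs and chordal graphs, and so split graphs, are Meyniel. Hertz~\cite{hertz} proved that if $G$ is Meyniel and $D\subseteq V(G)$, then deleting all edges with both ends in $D$ yields a perfect graph. We use this in the way it is used for precoloring extension (compare~\cite{jlm}). The bipartite case of the next statement is in~\cite{bbop}.

\begin{proposition}\label{prop:meyniel}
In a Meyniel graph, a set of guards is eternal if and only if there is no deficient set. On Meyniel graphs, \EDS{} is in \PT{} and \FS{} is in \PSPACE.
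\end{proposition}

\begin{proof}
Let $G'$ be the perfect graph obtained from $G$ by deleting the edges inside $D$. As $D$ is independent in $G'$, we have $\alpha(G')\ge|D|$. If equality holds, then $G'$ has a partition into $|D|$ cliques. Each of them contains exactly one guard, so $D$ is eternal in $G$.

Otherwise, let $I$ be independent in $G'$ with $|I|>|D|$, and let $S=I\setminus D$. In $G$, the set $S$ is independent and has no neighbor in $I\cap D$. Hence $|N(S)\cap D|\le|D|-|I\cap D|<|S|$. So $S$ is deficient and $t_G(D)\le|V(G)|$.

The two cases can be told apart in polynomial time because $G'$ is perfect~\cite{gls}. In \FS{} we may replace $t$ by $\min(t,|V(G)|)$, so polynomial space suffices.
\end{proof}

\paragraph{Our reduction.}
Let $(\varphi,d)$ be an instance of the query game. We set $t=2d+1$ and build $(G,D)$ as follows.
\begin{itemize}
\item Each variable $x$ gives an unguarded vertex $u_x$, adjacent to two guarded vertices $v_x$ and $v_{\bar x}$.
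\item Each clause $C$ gives a set $S_C$ of $d+1$ unguarded vertices and a set $T_C$ of $d$ guarded vertices. Every vertex of $S_C$ is adjacent to all of $T_C$ and to $v_\ell$ for all $\ell\in C$.
\end{itemize}
This graph is bipartite, with $D$ as one side. Making $D$ a clique turns it into a split graph. The next lemma holds for both graphs. With Theorem~\ref{thm:chan} and Proposition~\ref{prop:meyniel}, it proves Theorem~\ref{thm:bip}.

\begin{lemma}
Spoiler wins the $d$-query game on $\varphi$ if and only if $t_G(D)\le 2d+1$.
\end{lemma}

\begin{proof}
Suppose that Spoiler wins. When he would query $x$, Attacker attacks $u_x$. Defender moves one of the guards on $v_x,v_{\bar x}$, and the literal whose vertex stays guarded is read as Duplicator's answer. After at most $d$ turns some clause $C$ is falsified, so no $v_\ell$ with $\ell\in C$ is guarded. Then $S_C$ is deficient, and Attacker wins within $d+1$ more turns.

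Suppose now that Duplicator wins. When Defender moves a guard for the first time, say from $b$ to $a$, she reserves it for all later attacks on $a$ or $b$. It thus suffices to answer the first attack on each vertex outside $D$ with a guard that has not yet moved.

For such an attack in $S_C$, she uses an unmoved guard of $T_C$ if there is one. Otherwise we call the attack \emph{critical}. A critical attack is the last of $d+1$ attacks in the same set $S_C$. Hence the first $2d+1$ turns contain at most one critical attack, and at most $d$ vertices $u_x$ are attacked before it.

Consider the first attack on $u_x$. If no critical attack has occurred and fewer than $d$ queries have been made, Defender submits the query $x$ to Duplicator's strategy, receives a literal $\ell$, and moves the guard from $v_{\bar\ell}$. Otherwise she uses any unmoved guard on $v_x$ or $v_{\bar x}$. There is one, since only the critical attack can have taken one of these two guards.

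Finally, consider a critical attack in $S_C$. All the vertices $u_x$ attacked so far were treated as queries, and the answers do not falsify $C$. So for some $\ell\in C$ the guard on $v_\ell$ has not moved, and Defender uses it. She therefore answers the first $2d+1$ attacks.
\end{proof}

\section{Perfect graphs}\label{sec:perfect}

We now prove our main result. In view of Proposition~\ref{prop:meyniel}, it shows that \EDS{} jumps from \PT{} to \EXP-complete between $1$-unipolar and $2$-unipolar graphs.

\begin{theorem}\label{thm:perfect}
\FS{} and \EDS{} are \EXP-complete on $2$-unipolar graphs and on co-bipartite graphs.
\end{theorem}

In our instances, the long part of the game takes place inside a single clique, where every guard can reach every vertex. The rest of the graph only forbids certain sets of vertices from being unguarded simultaneously. We first prove that this abstract game is hard, and then realize it in each of the two classes.

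\subsection{The exchange game}\label{sec:exchange}

Let $U$ be a finite set and $\cF$ a nonempty, explicitly listed family of \emph{forbidden} subsets of $U$. A subset of $U$ is \emph{free} if it contains no forbidden set. A position of the \emph{exchange game} is a free set $H$, which will stand for the unguarded vertices of the clique. In each turn, Attacker picks $v\in H$, and Defender must replace it by an element $u\in U\setminus H$ so that $(H\setminus\{v\})\cup\{u\}$ is free. She loses if there is no such $u$, and wins if she can play forever. An \emph{instance} is a triple $(U,\cF,H)$ with $H$ free and $|U\setminus H|\ge2$.

\begin{proposition}\label{prop:exchange}
Deciding the winner of an instance of the exchange game is \EXP-hard.
\end{proposition}

Let $(\varphi,k)$ be an instance of the pebble game, where $\varphi$ is a $3$-CNF formula on $x_1,\dots,x_r$. We may assume $r\ge3$ and $k\ge 1$. Each pebble will be simulated by three elements of $H$ moving in a copy of the following gadget.

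\paragraph{The gadget.}
Take elements $u_1,\dots,u_r$, with indices modulo $r$, and an element $a_\ell$ for each literal $\ell$. Concatenate, for $i=1,\dots,r$, the sequences
\[
u_i,\ a_{x_i},\ u_{i+1},\ a_{\bar x_i},\ u_i,\ a_{x_i},\ u_{i+1},\ a_{\bar x_i},\ u_i .
\]
Read the result as a cyclic sequence $w_1,\dots,w_{9r}$. Among its pairs $\{w_j,w_{j+1}\}$ of consecutive terms, each pair $\{u_i,u_{i+1}\}$ occurs exactly once. Each pair $\{u_i,a_\ell\}$ or $\{u_{i+1},a_\ell\}$ with $\ell\in\{x_i,\bar x_i\}$ occurs exactly twice, and no other pair occurs.

Add new elements $c,c_1,\dots,c_{9r}$, and let $R$ be the set of all $12r+1$ elements. The \emph{blank triangles} are the sets
\[
A_j=\{w_j,w_{j+1},c_j\},\qquad B_j=\{w_{j+1},c_j,c_{j+1}\},\qquad B'_j=\{c_j,c_{j+1},c\},
\]
with $j$ modulo $9r$. They form a triangulated disc whose boundary is glued along the cyclic sequence. The \emph{literal triangles} are the sets $T_\ell=\{u_i,u_{i+1},a_\ell\}$ for $i\in[r]$ and $\ell\in\{x_i,\bar x_i\}$. A \emph{triangle} is a set of one of these two kinds.

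\begin{lemma}\label{lem:gadget}
The gadget has the following properties.
\begin{enumerate}
\item[(R1)] Any two blank triangles are linked by a sequence of blank triangles in which any two consecutive ones share a pair that lies in no third triangle.
\item[(R2)] The pair $\{u_i,u_{i+1}\}$ lies in exactly three triangles: a blank one, $T_{x_i}$ and $T_{\bar x_i}$.
\item[(R3)] Every other pair that is contained in a triangle lies in exactly two blank triangles and in at most one literal triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangles containing $c_j$ are $A_j,B_{j-1},B_j,B'_{j-1},B'_j$, and $w_j\ne w_{j+1}$. So the following table lists all pairs that lie in a triangle and contain a new element, with all triangles containing them.
\[
\begin{array}{c|c|c|c}
\{w_j,c_j\}&\{w_{j+1},c_j\}&\{c_j,c_{j+1}\}&\{c,c_j\}\\ \hline
B_{j-1},\ A_j&A_j,\ B_j&B_j,\ B'_j&B'_{j-1},\ B'_j
\end{array}
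\]
This gives (R1), and (R3) for these pairs. A pair without a new element lies in one blank triangle for each of its occurrences in the cyclic sequence. Moreover $T_\ell$ is the only literal triangle containing $a_\ell$. This gives (R2) and the rest of (R3).
\end{proof}

\paragraph{Our reduction.}
Let $U$ be the union of $k$ disjoint copies $R^1,\dots,R^k$ of $R$. We write $T^p_\ell$ for the copy of $T_\ell$ in $R^p$. The forbidden sets are:
\begin{itemize}
\item the $4$-subsets of each $R^p$;
\item the $3$-subsets of each $R^p$ that are not triangles;
\item the sets $T^{p_1}_{\bar\ell_1}\cup\dots\cup T^{p_h}_{\bar\ell_h}$, where $\{\ell_1,\dots,\ell_h\}$ is a clause of $\varphi^+$ and $p_1,\dots,p_h\in[k]$ are distinct.
\end{itemize}
As $h\le3$, there are polynomially many of them. The initial set $H$ consists of one blank triangle in each copy. It is free, and $|U\setminus H|\ge2$.

A set made of one triangle in each copy \emph{encodes} a position of the pebble game: pebble $p$ is empty if the triangle in $R^p$ is blank, and carries $\ell$ if it is $T^p_\ell$. The free sets of size $3k$ are exactly the sets that encode a position falsifying no clause of $\varphi^+$. Consequently, when Attacker picks an element of the current triangle of $R^p$, Defender has to move to another triangle of $R^p$ containing the two remaining elements.

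Proposition~\ref{prop:exchange} follows from Theorem~\ref{thm:berkholz} and the next two lemmas.

\begin{lemma}
If Spoiler wins the $k$-pebble game on $\varphi$, then Attacker wins on $(U,\cF,H)$.
\end{lemma}

\begin{proof}
We show that, unless Defender loses on the way, Attacker can carry out any move of Spoiler on pebble $p$ by playing in $R^p$ only.

To erase a literal $\ell\in\{x_i,\bar x_i\}$, he picks $u_i$. By (R3), the remaining pair $\{u_{i+1},a_\ell\}$ lies in no other literal triangle, so Defender moves to a blank one.

To query $x_i$ with an empty pebble, he first reaches the blank triangle containing $\{u_i,u_{i+1}\}$. For this he follows a sequence given by (R1), always picking the element outside the shared pair, so that every answer is forced. He then picks the element outside $\{u_i,u_{i+1}\}$. By (R2), Defender moves to $T^p_{x_i}$ or $T^p_{\bar x_i}$, and her choice is read as Duplicator's answer.

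Attacker follows Spoiler's winning strategy in this way. If Defender could always answer, the play would reach a free set encoding a position that falsifies a clause of $\varphi^+$. No such set exists.
\end{proof}

\begin{lemma}
If Duplicator wins the $k$-pebble game on $\varphi$, then Defender wins on $(U,\cF,H)$.
\end{lemma}

\begin{proof}
Let $\cW$ be a winning family. Defender keeps one triangle in each copy, in such a way that the set $\sigma$ of encoded literals belongs to $\cW$. By (W1), her positions are then free. Initially $\sigma=\emptyset\in\cW$.

Suppose that Attacker picks an element of the current triangle $T$ of $R^p$. If the remaining pair lies in a blank triangle other than $T$, Defender moves there, and (W2) preserves the invariant. Otherwise, by (R2) and (R3), $T$ is blank and the remaining pair is some $\{u_i,u_{i+1}\}$. Then $|\sigma|<k$, so (W3) gives $\ell\in\{x_i,\bar x_i\}$ with $\sigma\cup\{\ell\}\in\cW$. Defender moves to $T^p_\ell$.
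\end{proof}

\subsection{Co-bipartite graphs}

For the rest of this section, fix an instance $(U,\cF,H)$ of the exchange game, with $\cF=\{F_1,\dots,F_m\}$. Let $G_1$ consist of a clique on $U$, a clique on new vertices $f_1,\dots,f_m$, and all edges between $f_j$ and $F_j$ for $j\in[m]$. This graph is co-bipartite. Let $D_1=U\setminus H$.

\begin{lemma}\label{lem:cobip}
The set $D_1$ is eternal in $G_1$ if and only if Defender wins on $(U,\cF,H)$.
\end{lemma}

\begin{proof}
As long as all attacks are in $U$, all guards stay in $U$. In each turn the attacked vertex then leaves the unguarded part of $U$, and a vertex chosen by Defender enters it.

If Attacker wins the exchange game, he can thus force the unguarded part of $U$ to contain some $F_j$. He then wins by attacking $f_j$. If Defender wins the exchange game, she follows her strategy until some $f_j$ is attacked. At that time $F_j$ contains a guard, which she moves to $f_j$. Since $|D_1|\ge2$, both cliques now contain a guard, and Observation~\ref{obs:basic}(ii) applies.
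\end{proof}

\subsection{$2$-unipolar graphs}

In $G_1$, the clique $\{f_1,\dots,f_m\}$ lets Attacker test any one forbidden set, but not a second one. We now obtain the same effect with disjoint edges and no time limit. The graph $G_2$ is defined as follows.
\begin{itemize}
\item Take new sets $P=\{p_1,\dots,p_m\}$ and $Z$, with $|Z|=\binom m2$, and make $U\cup P\cup Z$ a clique.
\item Add a vertex $s$ adjacent to all of $P\cup Z$.
\item For each ordered pair $(i,j)$ of distinct \emph{indices} in $\{0,1,\dots,m\}$, add a vertex $y_{i,j}$. It is adjacent to $y_{j,i}$ and to all of $Z$. It is also adjacent to $p_i$ if $i\ge1$, and to all of $F_j$ if $i=0$.
\end{itemize}
Deleting the clique $U\cup P\cup Z$ leaves the isolated vertex $s$ and the isolated edges $y_{i,j}y_{j,i}$, so $G_2$ is $2$-unipolar. The number of these edges is $\binom{m+1}2=|P\cup Z|$. Let $D_2=(U\setminus H)\cup P\cup Z\cup\{s\}$.

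\begin{lemma}\label{lem:uni-att}
If Attacker wins on $(U,\cF,H)$, then $D_2$ is not eternal in $G_2$.
\end{lemma}

\begin{proof}
For a linear order $\prec$ on the indices, let $Y_\prec=\{y_{i,j}: j\prec i\}$. This is an independent set of size $|P\cup Z|$.

Attacker plays his winning strategy inside $U$. Eventually either Defender answers with a guard from $P\cup Z$, or she has used only guards of $U$ and some $F_j$ is entirely unguarded. He stops at the first such moment. All vertices $y_{i,j}$ are still unguarded.

In the first case, choose $\prec$ with least element $0$. Then $Y_\prec$ contains no vertex with first index $0$. Its guarded neighbors all lie in $P\cup Z$, which has lost a guard.

In the second case, choose $\prec$ with least element $j$ and second least element $0$. Then $Y_\prec$ contains no vertex with first index $j$, and $y_{0,j}$ is its only vertex with first index $0$. As $F_j$ is unguarded, the guarded neighbors of $Y_\prec$ all lie in $(P\cup Z)\setminus\{p_j\}$.

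In both cases $Y_\prec$ is deficient, so Attacker wins.
\end{proof}

\begin{lemma}\label{lem:uni-def}
If Defender wins on $(U,\cF,H)$, then $D_2$ is eternal in $G_2$.
\end{lemma}

\begin{proof}
The guard that starts on $s$ is \emph{special}. An edge $y_{i,j}y_{j,i}$ is \emph{open} once one of its ends has been attacked. Defender will mark some indices, none being marked at the start. She plays by the following rules.
\begin{enumerate}
\item An attack in the clique $P\cup Z\cup\{s\}$ is answered by the special guard, which is used for nothing else.
\item An attack on an edge that is already open is answered by the guard on its other end.
\item If an attack on $y_{i,j}$ opens an edge and $i$ is unmarked, she marks $i$. She answers with the guard that started on $p_i$ if $i\ge1$, and with a guard on $F_j$ if $i=0$.
\item If an attack on $y_{i,j}$ opens an edge and $i$ is already marked, she answers with a guard of $Z$ that has never moved.
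\item An attack in $U$ is answered by a guard in $U$. While $0$ is unmarked, she chooses this guard by her winning strategy in the exchange game.
\end{enumerate}
Rules 1 and 2 can always be applied. At most one guard ever leaves $U$, namely when $0$ is marked, and $|U\setminus H|\ge2$. So Rule~5 can always be applied. For Rule~3, the guard starting on $p_i$ does not move before $i$ is marked. Also, the unguarded part of $U$ is free until $0$ is marked, so at that time $F_j$ contains a guard.

It remains to check that Rule~4 never exhausts $Z$. Consider any opening of an edge. Let $e$ be the number of open edges and $q$ the number of unmarked indices just after it. Each opening has called Rule~3 or Rule~4, and Rule~3 has been called $m+1-q$ times. Every open edge has a marked index, so $e\le\binom{m+1}2-\binom q2$. Hence the number of calls to Rule~4, including the current opening, is
\[
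e-(m+1-q)\ \le\ \binom m2-\binom q2+q-1\ =\ |Z|-\frac{(q-1)(q-2)}2\ \le\ |Z|,
\]
because $q$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Both problems are in \EXP. The pairs $(G_1,D_1)$ and $(G_2,D_2)$ can be built in polynomial time. By Proposition~\ref{prop:exchange} and Lemmas~\ref{lem:cobip}, \ref{lem:uni-att} and~\ref{lem:uni-def}, \EDS{} is \EXP-hard on both classes. By Observation~\ref{obs:basic}(iii), a set $D$ is not eternal if and only if $t_G(D)\le2^{|V(G)|}$. This threshold has polynomially many bits and \EXP{} is closed under complement, so \FS{} is \EXP-hard on both classes too.
\end{proof}

\section{General graphs}\label{sec:general}

In the graphs of Section~\ref{sec:perfect}, Defender wins easily if she may place the guards herself. We now show that in general graphs this freedom does not lower the complexity.

\begin{theorem}\label{thm:number}
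\EDN{} is \EXP-complete, even on instances $(G,g)$ with $g=\alpha(G)$.
\end{theorem}

Each guard will play the role of one pebble. The simulation is accurate only up to a few pebbles, so we first transform the formula to create some slack.

\subsection{Creating slack}

Let $(\varphi,k)$ be an instance of the pebble game, with $\varphi$ in $3$-CNF. Replace each variable $x$ by a \emph{block} of six new variables. A block is \emph{complete} in a partial assignment $\sigma$ of the new variables if $\sigma$ assigns all six. Let $\pi(\sigma)$ be the partial assignment that gives, to each $x$ whose block is complete, the exclusive or of the six values.

We define a formula $\psi$ on the new variables. Take any clause $C$ of $\varphi$ and any assignment $\tau$ to exactly the blocks of the variables of $C$. If $\pi(\tau)$ falsifies $C$, put the clause $\{\bar\ell:\ell\in\tau\}$ in $\psi$. Thus a partial assignment $\sigma$ falsifies a clause of $\psi$ if and only if $\pi(\sigma)$ falsifies a clause of $\varphi$. The formula $\psi^+$ has $O(\|\varphi\|)$ clauses. Each of them has between $2$ and $18$ literals and meets at most three blocks.

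\begin{lemma}\label{lem:slack}
\begin{enumerate}
\item[(a)] If Spoiler wins the $k$-pebble game on $\varphi$, then he wins the $6k$-pebble game on $\psi$.
\item[(b)] Otherwise there is a nonempty family $\cW'$ of partial assignments of the new variables, closed under subsets, with the following property. For every $\sigma\in\cW'$ with $|\sigma|\le6k+2$ and every clause $C$ of $\psi^+$, some $\ell\in C$ satisfies $\sigma\cup\{\ell\}\in\cW'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Spoiler replaces each pebble by a group of six. To query $x$, he queries its whole block with one group and reads the exclusive or as the answer. If two groups give opposite answers for $x$, then they carry opposite literals of some new variable. If the answers are consistent and falsify a clause of $\varphi$, then the pebbles falsify a clause of $\psi$. So his winning strategy carries over.

(b) Let $\cW$ be a winning family for $(\varphi,k)$, and let $\cW'=\{\sigma:\pi(\sigma)\in\cW\}$. This family contains $\emptyset$ and is closed under subsets by (W2). Given $\sigma$ and $C$, let $X$ be the set of variables of $C$ that $\sigma$ does not assign.

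Suppose that some variable of $X$ shares its block with another unassigned variable. Let $\ell$ be a literal of $C$ on the former variable. Adding $\ell$ to $\sigma$ completes no block, so $\sigma\cup\{\ell\}\in\cW'$.

Otherwise, each variable of $X$ is the only unassigned one in its block, and so $|X|\le3$. An extension of $\sigma$ to $X$ has size at most $6k+5$, hence has at most $k$ complete blocks. We assign the variables of $X$ one at a time. Each step completes one block, so fewer than $k$ blocks are complete before it. By (W3), one of the two values of the variable keeps the assignment in $\cW'$. The resulting $\sigma'\in\cW'$ assigns all variables of $C$. It is a partial assignment and falsifies no clause of $\psi$ by (W1), so it does not falsify $C$. Hence it contains some $\ell\in C$, and $\sigma\cup\{\ell\}\subseteq\sigma'$ belongs to $\cW'$.
\end{proof}

\subsection{Guards as pebbles}

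\paragraph{Our reduction.}
Let $\Lambda=[6k]\cup\{+,-\}$ be a set of $g=6k+2$ \emph{labels}. The graph $G$ has two kinds of vertices:
\begin{itemize}
\item an \emph{anchor} $a_p$ for each $p\in\Lambda$;
\item a \emph{clause vertex} for each bijection $w$ from a subset $\dom(w)$ of $\Lambda$ onto a clause of $\psi^+$.
\end{itemize}
Its edges are as follows.
\begin{itemize}
\item The set $D$ of anchors is independent.
\item An anchor $a_p$ is adjacent to a clause vertex $w$ if and only if $p\in\dom(w)$.
\item Two distinct clause vertices $w,w'$ are adjacent if and only if there is a label $p\in\dom(w)\cap\dom(w')$ such that the literals $w(p)$ and $w'(p)$ are not opposite.
\end{itemize}
The graph has $O(g^{18}\|\varphi\|)$ vertices and can be built in polynomial time.

\begin{lemma}\label{lem:num-def}
If Duplicator wins the $k$-pebble game on $\varphi$, then $D$ is eternal in $G$.
\end{lemma}

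\begin{proof}
Let $\cW'$ be given by Lemma~\ref{lem:slack}(b), and call \emph{guard $p$} the guard that starts on $a_p$. Defender keeps guard $p$ in $N[a_p]$. When it stands on a clause vertex $w$, we say that it \emph{holds} the literal $w(p)$. On $a_p$ it holds nothing. She also keeps the set $\sigma$ of held literals in $\cW'$. Note that $|\sigma|\le6k+2$.

If $a_p$ is attacked, then guard $p$ is on a neighbor of $a_p$, and she moves it back. No literal is added to $\sigma$.

If a clause vertex $w$ is attacked, Lemma~\ref{lem:slack}(b) gives $p\in\dom(w)$ with $\sigma\cup\{w(p)\}\in\cW'$. Guard $p$ stands either on $a_p$, which is adjacent to $w$, or on a clause vertex $w'\neq w$ with $w'(p)\in\sigma$. In the latter case $w'(p)$ and $w(p)$ belong to a common partial assignment, so they are not opposite and $w'$ is adjacent to $w$. Defender moves guard $p$ to $w$. The new set of held literals is contained in $\sigma\cup\{w(p)\}$, so it is in $\cW'$.
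\end{proof}

\begin{lemma}\label{lem:num-att}
If Spoiler wins the $k$-pebble game on $\varphi$, then $\edn(G)>g$.
\end{lemma}

\begin{proof}
Start from any set of at most $g$ guards. Attacker first attacks unguarded anchors for as long as there are any. Each answer increases the number of guarded anchors, so he wins or the set of guards becomes $D$. He then simulates a winning strategy of Spoiler in the $6k$-pebble game on $\psi$, which exists by Lemma~\ref{lem:slack}(a).

Let $\sgn(\ell)\in\{+,-\}$ be the sign of a literal $\ell$. For a variable $x$ of $\psi$, a literal $\ell\in\{x,\bar x\}$ and $p\in[6k]$, the clause $\{x,\bar x\}$ provides the two clause vertices
\[
q_x=(+\mapsto x,\ -\mapsto\bar x)\qquad\text{and}\qquad z_{p,\ell}=(p\mapsto\ell,\ \sgn(\ell)\mapsto\bar\ell\,).
\]
A position of the pebble game is \emph{encoded} by the following $g$ guards: one on $a_+$, one on $a_-$, and for each $p\in[6k]$, one on $a_p$ if pebble $p$ is empty, or one on $z_{p,\ell}$ if it carries $\ell$. The set $D$ encodes the initial position.

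In all configurations below, a guard on a vertex $z_{p,\ell}$ is the only guard in $N[a_p]$. We call such a guard \emph{pinned}. If it leaves $N[a_p]$, then Attacker wins by attacking $a_p$, so we assume that this never happens.

To erase pebble $p$, Attacker attacks $a_p$. The only possible answer is the guard on $z_{p,\ell}$, and the new position is correctly encoded.

To query $x$ with an empty pebble $p$, he makes three attacks. None of them can be answered by a pinned guard, since that guard would leave the closed neighborhood of its anchor.
\begin{enumerate}
\item He attacks $q_x$. Defender must answer from $a_\varepsilon$ for some $\varepsilon\in\{+,-\}$. Let $\ell=q_x(\varepsilon)$, so that $\sgn(\ell)=\varepsilon$. This literal is read as Duplicator's answer.
\item He attacks $z_{p,\ell}$, whose domain is $\{p,\varepsilon\}$. The anchor $a_\varepsilon$ is unguarded. The vertex $q_x$ is not adjacent to $z_{p,\ell}$, because they have opposite literals at their only common label $\varepsilon$. So Defender must answer from $a_p$, and this guard becomes pinned.
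\item He attacks $a_\varepsilon$. The only neighboring guard that is not pinned is on $q_x$, and it returns to $a_\varepsilon$.
\end{enumerate}
The guards now encode the position in which pebble $p$ carries $\ell$.

Eventually the encoded position falsifies a clause $\{\ell_1,\dots,\ell_h\}$ of $\psi^+$. So there are distinct $p_1,\dots,p_h\in[6k]$ with a guard on each $z_{p_j,\bar\ell_j}$. Let $w$ be the clause vertex that maps each $p_j$ to $\ell_j$. It is unguarded, because its domain contains neither $+$ nor $-$. Its neighboring anchors $a_{p_j}$ are unguarded. The only guarded clause vertices sharing a label with $w$ are the vertices $z_{p_j,\bar\ell_j}$. Each of them shares only $p_j$ with $w$, and has the opposite literal there. Thus $w$ has no guarded neighbor, and Attacker wins by attacking it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
By Lemmas~\ref{lem:num-def} and~\ref{lem:num-att}, Duplicator wins the $k$-pebble game on $\varphi$ if and only if $\edn(G)\le g$. So the problem, which is in \EXP, is \EXP-hard by Theorem~\ref{thm:berkholz}.

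It remains to check that $\alpha(G)=g$. The anchors give $\alpha(G)\ge g$. Consider an independent set with $i$ anchors and $j$ clause vertices. The domains of these clause vertices avoid the labels of the $i$ anchors. Each other label lies in at most two of them, since three literals cannot be pairwise opposite. Every domain has at least two labels, so $2j\le2(g-i)$, that is, $i+j\le g$.
\end{proof}

\section{Parameterized complexity}\label{sec:param}

With $g$ guards and $n$ vertices, the three problems can be solved in time $n^{O(g)}$; see Observation~\ref{obs:basic}(iii), or~\cite{bbop,virgile} for explicit exponents. The previous reduction shows that the exponent has to grow linearly with $g$.

\begin{theorem}\label{thm:param}
For every sufficiently large fixed $g$, none of \FS, \EDS{} and \EDN, restricted to instances with $g$ guards, can be decided in time $O(n^{g/80})$ by a multi-tape Turing machine. In particular, none of them is \FPT{} when parameterized by $g$.
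\end{theorem}

\begin{proof}
Let $k=\lfloor(g-2)/6\rfloor$. Given a $3$-CNF formula $\varphi$, build $(G,D)$ as in Section~\ref{sec:general}, and add $g-6k-2$ isolated vertices to both $G$ and $D$. Each isolated vertex needs a guard of its own. Hence, by Lemmas~\ref{lem:num-def} and~\ref{lem:num-att} and Observation~\ref{obs:basic}(iii), each of the statements ``$\edn(G)\le g$'', ``$D$ is eternal'' and ``$t_G(D)>n^g$'' is equivalent to Duplicator winning the $k$-pebble game on $\varphi$.

For fixed $g$ we have $n=O(\|\varphi\|)$, and the instances are built in time $O(\|\varphi\|^{b})$, where the exponent $b$ does not depend on $g$. An algorithm as in the statement would thus decide the $k$-pebble game in time $O(\|\varphi\|^{\max(b,\,g/80)})$. For large $g$ we have $k\ge16$ and
\[
\max(b,\,g/80)\le\frac{g-31}{72}\le\frac{k-4}{12},
\]
which contradicts Theorem~\ref{thm:berkholz}. Finally, an \FPT{} algorithm would run in time $O(n^{c})$ for every fixed $g$, with $c$ independent of $g$.
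\end{proof}

\section{Conclusion}

The table below gives the resulting classification, with $t$ in binary. Here ``-c'' stands for ``complete''.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{3.4cm}|p{3.4cm}|p{3.4cm}|}
\hline
&\textsc{Eternal-}\newline\textsc{Dominating-Number}&\textsc{Eternal-}\newline\textsc{Dominating-Set}&\FS\\ \hline
Bipartite&\PT~\cite{burger}&\PT~\cite{bbop}&\PSPACE-c (Th.~\ref{thm:bip})\\ \hline
Split, chordal, Meyniel&\PT~\cite{burger}&\PT{} (Prop.~\ref{prop:meyniel})&\PSPACE-c (Th.~\ref{thm:bip}, Prop.~\ref{prop:meyniel})\\ \hline
Co-bipartite&\PT~\cite{burger}&\EXP-c (Th.~\ref{thm:perfect})&\EXP-c (Th.~\ref{thm:perfect})\\ \hline
$2$-unipolar, perfect&\PT~\cite{burger}&\EXP-c (Th.~\ref{thm:perfect})&\EXP-c (Th.~\ref{thm:perfect})\\ \hline
General&\EXP-c (Th.~\ref{thm:number})&\EXP-c~\cite{virgile}&\EXP-c (from~\cite{virgile})\\ \hline
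\end{tabular}
\end{center}

Our reductions leave several questions open.
\begin{enumerate}
\item The graphs of Section~\ref{sec:perfect} contain large cliques. What is the complexity of \EDS{} on perfect graphs of bounded clique number, or on planar graphs?
\item These graphs also carry many guards. Does a bound like that of Theorem~\ref{thm:param} hold for \EDS{} on perfect graphs?
\item Parameterized by $t$, \FS{} belongs to $\textsf{AW}[*]$~\cite{bbop}. Is it complete for this class, and is it so already on bipartite graphs?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ad} A.~Atserias and V.~Dalmau. A combinatorial characterization of resolution width. \emph{J. Comput. Syst. Sci.} 74 (2008), 323--334.

\bibitem{bbop} G.~Bagan, N.~Bousquet, N.~Oijid and T.~Pierron. Fast winning strategies for the attacker in eternal domination. arXiv:2401.10584, 2024.

\bibitem{digraphs} G.~Bagan, A.~Joffard and H.~Kheddouci. Eternal dominating sets on digraphs and orientations of graphs. arXiv:1805.09623, 2018.

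\bibitem{berkholz} C.~Berkholz. On the complexity of finding narrow proofs. In \emph{Proc. FOCS 2012}. Numbering as in arXiv:1204.0775.

\bibitem{burger} A.~P. Burger, E.~J. Cockayne, W.~R. Gr\"undlingh, C.~M. Mynhardt, J.~H. van Vuuren and W.~Winterbach. Infinite order domination in graphs. \emph{J. Combin. Math. Combin. Comput.} 50 (2004), 179--194.

\bibitem{calamoneri} T.~Calamoneri, F.~Cor\`o, N.~Misra, S.~G. Nanoti and G.~Paesani. m-Eternal domination and variants on some classes of finite and infinite graphs. arXiv:2507.09283, 2025.

\bibitem{chan} S.~M. Chan. Just a pebble game. In \emph{Proc. CCC 2013}. See also \emph{Pebble Games and Complexity}, PhD thesis, UC Berkeley, Technical Report UCB/EECS-2013-145.

\bibitem{eg} \"O.~E\u{g}ecio\u{g}lu and T.~F. Gonzalez. A computationally intractable problem on simplicial complexes. \emph{Comput. Geom.} 6 (1996), 85--98.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica} 1 (1981), 169--197.

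\bibitem{hertz} A.~Hertz. Slim graphs. \emph{Graphs Combin.} 5 (1989), 149--157.

\bibitem{jlm} V.~Jost, B.~L\'ev\^eque and F.~Maffray. Precoloring extension of co-Meyniel graphs. \emph{Graphs Combin.} 23 (2007), 291--301.

\bibitem{survey} W.~F. Klostermeyer and C.~M. Mynhardt. Protecting a graph with mobile guards. arXiv:1407.5228, 2014.

\bibitem{nordstrom} J.~Nordstr\"om. Pebble games, proof complexity, and time-space trade-offs. \emph{Log. Methods Comput. Sci.} 9(3:15) (2013), 1--63.

\bibitem{rai} A.~Rai and S.~Rana. $m$-Eternal dominating set problem on subclasses of chordal graphs. arXiv:2602.02135, 2026.

\bibitem{urquhart} A.~Urquhart. The depth of resolution proofs. \emph{Studia Logica} 99 (2011), 349--364.

\bibitem{virgile} V.~Virgile. \emph{Mobile Guards' Strategies for Graph Surveillance and Protection}. PhD thesis, University of Victoria, 2024.

\end{thebibliography}

\end{document}
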